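\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\hyp}{\mathrm{hyp}}
\newcommand{\nonhyp}{\mathrm{nonhyp}}
\newcommand{\RV}{\mathrm{RV}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\wu}{\mathsf{u}}
\newcommand{\wv}{\mathsf{v}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conv}{Convention}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Rauzy--Veech groups from a single cylinder]{Rauzy--Veech groups of quadratic differentials from a single cylinder}
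\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Guti\'errez-Romo's theorem that the ``plus'' and ``minus'' Rauzy--Veech groups of certain strata of quadratic differentials have finite index in the symplectic group. The proof uses Dehn twists on a one-cylinder surface and does not need the classification of connected components. It also sharpens the theorem. For every non-hyperelliptic component of positive genus with a singularity of odd order, the ``plus'' group is all of $\Sp(2g,\Z)$. So is the ``minus'' group if exactly two singularities have odd order.
\end{abstract}

\maketitle

\section{Introduction}

The Lyapunov exponents of a stratum of translation surfaces describe the long-term behaviour of its typical flows. Avila and Viana \cite{AV} proved that they are distinct by studying the matrices of the Rauzy--Veech induction. The groups generated by these matrices, called Rauzy--Veech groups, were later computed by Avila, Matheus and Yoccoz \cite{AMY} for hyperelliptic components and by Guti\'errez-Romo \cite{G19} in general.

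A stratum of quadratic differentials has two such groups. The ``plus'' group acts on the homology of the surface, and the ``minus'' group acts on the anti-invariant homology of its orientation double cover. Guti\'errez-Romo \cite[Theorem 1.1]{G17} considered components of positive genus with at least three singularities, some of odd order. He proved that the ``plus'' group has finite index, that the ``minus'' group does too when exactly two orders are odd, and that in most cases the index is one. His proof embeds Abelian Rauzy--Veech groups in these groups, one family of components at a time. It relies on \cite{AMY,G19}, on the classification of components \cite{L08,CM}, on a maximality theorem that uses the classification of finite simple groups, and on a computer search for the exceptional strata. Bell, Delecroix, Gadre, Guti\'errez-Romo and Schleimer \cite{BDGGS} have since proved Zariski density for all components, but density does not bound the index. We know of no other proof of the finite-index theorem.

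In this article we prove it directly, in the following form. Inclusions between Rauzy--Veech groups are meant in absolute homology and up to a symplectic isomorphism, as in \cite{G17}.

\begin{thm}\label{thm:main}
Let $\CC$ be a component of a stratum of quadratic differentials of genus $g\geq1$, with at most simple poles and with a singularity of odd order. Let $\Gamma$ be the ``plus'' Rauzy--Veech group of any Rauzy class representing $\CC$. If exactly two singularities have odd order, $\Gamma$ may also be the ``minus'' group. Then $\Gamma$ has finite index in $\Sp(2g,\Z)$. More precisely:
\begin{itemize}
\item If $\CC=\Q(4j+2,2k-1,2k-1)^\hyp$, then $\Gamma$ contains the Rauzy--Veech group of $\HH(2g-2)^\hyp$.
\item If $\CC=\Q(2j-1,2j-1,2k-1,2k-1)^\hyp$, then $\Gamma$ contains the Rauzy--Veech groups of $\HH(g-1,g-1)^\hyp$ and of $\HH(2g-2)^\hyp$.
\item For every other component, and whenever $g=1$, we have $\Gamma=\Sp(2g,\Z)$.
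\end{itemize}
\end{thm}

This implies every assertion of \cite[Theorem 1.1]{G17}. It replaces by one the index bounds obtained there for $\Q(2,3,3)^\nonhyp$ and for non-hyperelliptic components of genus two, which were $28$ and $6$. It also allows strata with only two singularities. As in \cite{G17}, there is a dynamical consequence, which is now known for all components \cite{BDGGS}.

\begin{cor}\label{cor:simple}
For $\CC$ as above, the ``plus'' Lyapunov spectrum is simple. So is the ``minus'' spectrum if exactly two singularities have odd order.
\end{cor}

The proof of Theorem \ref{thm:main} takes place on one surface of $\CC$, which consists of a single cylinder. A Euclidean algorithm shows that $\Gamma$ contains the Dehn twist about every curve transverse to this cylinder. These twists generate $\Sp(2g,\Z)$ as soon as two non-separating transverse curves differ, modulo two, by the core of the cylinder. We try three kinds of pairs, made of two, four and six segments. If all of them fail, the gluing of the cylinder is symmetric and $\CC$ is hyperelliptic.

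We use the basic properties of the induction \cite{BL} and the classical generators of $\Sp(2g,\Z)$. From \cite{AMY} we quote the generators and the finite index of the two hyperelliptic groups named in the statement. Several ideas are borrowed. Cycles with a constant winner were identified with Dehn twists in \cite[Section 4]{AMY}, and were conjugated along Abelian Rauzy classes in \cite[Section 2]{G19}. Lemma \ref{lem:twist} combines this with the splitting of train tracks \cite{PH}. One-cylinder surfaces are a standard tool for studying components \cite{KZ,L08,Z}, and cylinder twists are a standard source of monodromy \cite{CS}. Lemma \ref{lem:criterion} is an elementary relative of the results of A'Campo \cite{AC} and Janssen \cite{J} on groups generated by transvections.

Section \ref{sec:induction} recalls the induction. Section \ref{sec:carried} constructs the twists and the cylinder. Section \ref{sec:groups} defines the groups and gives the generation criterion. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}, and Corollary \ref{cor:simple} is deduced in Section \ref{sec:simple}.

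\section{Rauzy--Veech induction}\label{sec:induction}

\subsection{Generalized permutations}
Our reference for this section is \cite{BL}. A \emph{generalized permutation} $\pi$ is a table with two rows in which each letter of a finite alphabet $\A$ occurs twice. A letter occurring twice in one row is \emph{duplicate}. Given complex numbers $(\zeta_\alpha)_{\alpha\in\A}$ with positive real parts, each row defines a broken line starting at $0$. We call $\zeta$ a \emph{suspension datum} if the two lines have the same endpoint, the intermediate vertices of the top line lie strictly above the real axis, and those of the bottom line lie strictly below it. We only consider $\pi$ that are \emph{irreducible}, meaning that they have a suspension datum.

If the two lines bound a polygon $P_\pi$, we glue its sides in pairs, by half-turns for duplicate letters and by translations for the others. This gives a flat surface $M_\pi$, in which the vertices form a set $\Sigma$. If the lines cross, the flat surface is defined by zippered rectangles instead, and for topological purposes we regard $P_\pi$ as an abstract polygon. The suspension data of $\pi$ form a convex set, so they all give surfaces in the same component.

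\begin{conv}
The surface $M_\pi$ has genus $g\geq 1$. Every point of $\Sigma$ is a zero or a simple pole, and at least one has odd order.
\end{conv}

In particular there are duplicate letters. They occur in both rows, because the two lines have the same width. The \emph{orientation double cover} $\tilde M_\pi$ is glued from two copies of $P_\pi$, changing copy across duplicate sides. It is branched exactly over the singularities of odd order. We write $\iota$ for its deck involution. A closed curve in $M_\pi\setminus\Sigma$ has \emph{trivial holonomy} if it lifts to two closed curves.

\subsection{Rauzy--Veech induction}
Let $\alpha$ and $\beta$ end the top and bottom rows. They are distinct, by irreducibility. The \emph{top operation} has \emph{winner} $\alpha$ and \emph{loser} $\beta$. It removes $\beta$ from the end of the bottom row and inserts it
\begin{itemize}
\item just after the other occurrence of $\alpha$, if $\alpha$ is not duplicate;
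\item just before the other occurrence of $\alpha$, if $\alpha$ is duplicate.
\end{itemize}
The second case is allowed only if the bottom row has a duplicate letter other than $\beta$. Exchanging the roles of the rows defines the \emph{bottom operation}. At least one of the two is always allowed, and both preserve irreducibility. They are the arrows of a graph whose components are the \emph{Rauzy classes}.

The induction acts on a suspension datum by letting the wider of the two last sides win and subtracting the loser from the winner. For almost every datum it can be iterated forever, and all widths tend to zero \cite[Theorem B and Proposition 4.2]{BL}. Thus from every $\pi$ there is an infinite path of the induction along which each letter wins infinitely often.

Geometrically, an operation cuts off the triangle spanned by the two last sides of $P_\pi$ and glues it to the other copy of the winner. The new side inherits the winner's name. Doing this on both copies of $P_\pi$, an arrow $\pi\to\pi'$ identifies $M_{\pi'}$ with $M_\pi$ and $\tilde M_{\pi'}$ with $\tilde M_\pi$. A closed walk at $\pi$, in which arrows may be followed in either direction, therefore induces mapping classes of $M_\pi$ and $\tilde M_\pi$.

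\section{Carried curves}\label{sec:carried}

\begin{defn}
Let $\delta$ be a simple closed curve in $M_\pi\setminus\Sigma$, taken up to isotopy. It is \emph{carried} by $\pi$ if it is a union of arcs of $P_\pi$, each joining a top side to a bottom side. Its \emph{weight} $w_\alpha$ is then the number of times it crosses the side $\alpha$. A curve $\delta$ with trivial holonomy is \emph{realized} if some closed walk at $\pi$ induces the Dehn twist about $\delta$ on $M_\pi$, and the product of the twists about the two lifts of $\delta$ on $\tilde M_\pi$.
\end{defn}

Conjugating by a connecting walk shows that being realized does not depend on the vertex of the Rauzy class from which the curve is viewed.

A carried curve has trivial holonomy. It is determined by its weights, since its $i$-th endpoint on the top is joined to its $i$-th endpoint on the bottom. Counting endpoints gives
\begin{equation}\label{eq:balance}
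\sum_{\alpha\text{ duplicate on top}}w_\alpha=\sum_{\beta\text{ duplicate on the bottom}}w_\beta .
\end{equation}
Let $\pi\to\pi'$ have winner $\alpha$ and loser $\beta$. The inequality $w_\alpha\geq w_\beta$ says that every arc leaving the losing side ends on the winning side, and so lies in the triangle that is moved. Cutting and pasting in either direction gives the following rule.
\begin{equation}\label{eq:split}
\parbox{0.85\textwidth}{The curves carried by $\pi'$ are those carried by $\pi$ with $w_\alpha\geq w_\beta$. The weight of $\alpha$ becomes $w_\alpha-w_\beta$, and the other weights do not change.}
\end{equation}

\begin{lem}\label{lem:twist}
Every carried curve is realized.
\end{lem}

\begin{proof}
Suppose first that $\delta$ is a single arc joining the two sides $\alpha$, and that $\alpha$ ends a row, say the top one. Cutting $M_\pi$ along all the other sides leaves an annulus with core $\delta$. One of its boundary circles consists of the $k$ sides that follow $\alpha$ in the bottom row. A top operation changes only the side $\alpha$, by sliding its right end one step along this circle. After $k$ top operations we are back at $\pi$, and $\alpha$ has been twisted once about $\delta$. The same happens in both annuli of the double cover. So this cycle or its inverse realizes $\delta$.

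In general we use induction on the total weight. Call a letter \emph{active} if its weight is positive. By \eqref{eq:split}, an arrow with an inactive loser keeps $\delta$ carried, with the same weights. Follow a path on which every letter wins, and stop as soon as an active letter $\alpha$ ends a row, say the top one. Let $\beta$ be the last active letter of the bottom row. If $\beta=\alpha$, the rightmost arc of $\delta$ closes up, so it is all of $\delta$ and we are in the first case.

If $\beta\neq\alpha$, apply top operations until $\beta$ ends the bottom row. The losers are inactive, and each is moved to the left of $\beta$ or to the top row. These operations are allowed: if $\alpha$ is duplicate, \eqref{eq:balance} provides an active duplicate letter in the bottom row.

Now both rows end with active letters. If $w_\alpha>w_\beta$, apply the top operation. It is allowed, because if $\alpha$ is duplicate then \eqref{eq:balance} provides a duplicate letter other than $\beta$ in the bottom row. If $w_\alpha<w_\beta$, apply the bottom operation, which is allowed for the same reason. If $w_\alpha=w_\beta$, apply any allowed operation. By \eqref{eq:split}, the curve is still carried and its total weight has decreased.
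\end{proof}

\begin{lem}\label{lem:cylinder}
Every Rauzy class contains a vertex $\pi$ with a suspension datum such that $P_\pi$ is embedded and $M_\pi$ is a single vertical cylinder whose core $c$ is non-separating.
\end{lem}

\begin{proof}
We first show that every vertex $\pi$ carries a non-separating curve. Counting crossings with the sides identifies $H_1(M_\pi\setminus\Sigma;\F)$ with $\F^\A$. Let $(e_\alpha)$ be the standard basis. There is a carried curve with weights $e_\alpha$ if $\alpha$ is not duplicate, and one with weights $e_\alpha+e_\beta$ if $\alpha$ and $\beta$ are duplicate in different rows. These classes span the hyperplane of trivial holonomy. A small loop around a singularity of odd order lies outside this hyperplane and vanishes in $H_1(M_\pi;\F)$. So the hyperplane maps onto $H_1(M_\pi;\F)\neq0$, and one of our curves is non-separating.

Next, run the induction on a typical suspension datum. Consecutive arrows of the same type have the same winner, so at some vertex $\pi$ a bottom arrow is followed by a top arrow. Let $\zeta$ be the datum at that moment. Continue from $\pi$ through $2|\A|$ blocks of arrows, in each of which every letter wins. Let $c$ be a non-separating curve carried by the final vertex. By \eqref{eq:split}, it is carried by all the earlier vertices, and its set of active letters can only grow as we go back.

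This set grows strictly across any two consecutive blocks, unless it is already $\A$ (this is the positivity argument of \cite{MMY}). Indeed, suppose that it is constant and different from $\A$ on two such blocks. In the later block some inactive letter wins, and then the loser is also inactive. The winner of the preceding arrow is one of these two letters, so it is inactive as well. Repeating this, all winners of the earlier block are inactive, which is absurd. Hence the weights $w_\alpha$ of $c$ at $\pi$ are all positive.

By \eqref{eq:balance}, $w+i\operatorname{Im}\zeta$ is a suspension datum for $\pi$. The endpoint of its two lines lies above the real axis, because $\zeta$ comes from a bottom operation. So only the last bottom side could cross the top line. The next arrow is of top type, so by \eqref{eq:split} this side is no wider than the last top side, and therefore lies beneath it. Thus $P_\pi$ is embedded. Its vertical segments at half-integer abscissas are carried with weights $w$, so they form $c$. The strips of width one around them form a cylinder filling $M_\pi$.
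\end{proof}

On this surface, a \emph{transverse curve} is a simple closed curve that avoids $\Sigma$ and consists of straight segments, each crossing the cylinder from one boundary circle to the other.

\begin{cor}\label{cor:transverse}
The core $c$ and all transverse curves are realized.
\end{cor}

\begin{proof}
The core is carried, so it is realized. Twisting a transverse curve $\delta$ many times about $c$ gives a transverse curve $\delta'$ whose segments have positive slope and are steeper than every side of $P_\pi$. Each arc of $\delta'$ in $P_\pi$ is then a graph which runs from the bottom line to the top line. So $\delta'$ is carried, hence realized. Conjugating by a power of the walk that realizes $c$, we realize $\delta$.
\end{proof}

\section{Rauzy--Veech groups}\label{sec:groups}

\subsection{The ``plus'' and ``minus'' groups}
Write $M=M_\pi$. Let $H^+=H_1(M;\Z)$ with its intersection form, and let $p^+\colon H_1(\tilde M;\Z)\to H^+$ be the projection. It is onto, because the cover is branched.

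When exactly two singularities have odd order, let $H^-$ be the anti-invariant part of $H_1(\tilde M;\Z)$ with half the intersection form, and let $p^-(x)=x-\iota x$. In this case the cover is determined by the relative class, modulo two, of a path joining the branch points. Every such class contains a simple arc, as one sees by pushing an end of any arc along loops. So $\tilde M$ consists of two copies of $M$, slit along an arc and glued crosswise. Hence $H_1(\tilde M;\Z)=H^+\oplus H^+$, and $\iota$ exchanges the summands. The map $(x,-x)\mapsto x$ is a symplectic isomorphism from $H^-$ to $H^+$, under which $p^\pm(x,y)=x\pm y$. Thus $H^-$ is unimodular of rank $2g$, the map $p^-$ is onto, and $p^-\equiv p^+$ modulo two.

\begin{defn}
The \emph{Rauzy--Veech group} $\RV^\pm(\pi)\leq\Sp(H^\pm)\cong\Sp(2g,\Z)$ consists of the automorphisms of $H^\pm$ induced by closed walks at $\pi$.
\end{defn}

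Up to a symplectic isomorphism, it depends only on the Rauzy class.

\begin{rem}
In \cite[Section 4.2]{G17}, the ``minus'' matrices are written only for walks in which no duplicate letter wins. That partial definition serves to bound from below the group of the Rauzy class, which is described in the remark following it and is the group defined here. The lattice used there is a unimodular sublattice of $H^-$ of rank $2g$, so it equals $H^-$.
\end{rem}

We treat both signs at once, writing $H=H^\pm$. In both cases
\begin{equation}\label{eq:pairing}
\ip{p^\pm x}{p^\pm y}=x\cdot y\pm\iota x\cdot y .
\end{equation}
For $v\in H$, let $T_v(h)=h+\ip vh v$. If $\delta$ is a simple closed curve with trivial holonomy, we choose an oriented lift $\tilde\delta$ and also write $\delta$ for $p^\pm(\tilde\delta)\in H$. This vector is well defined up to sign and has the following properties.
\begin{enumerate}
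\item[(H1)] If $\delta$ is realized, then $T_\delta\in\RV^\pm(\pi)$.
\item[(H2)] Disjoint curves pair to $0$, and curves crossing once pair to $\pm1$.
\item[(H3)] Modulo two, $\delta$ is the usual class of the curve in $H_1(M;\F)$. If this class is non-zero, then $\delta$ is primitive in $H$.
\end{enumerate}
Property (H1) is the usual formula for a twist on $H^+$. On $H^-$, the twists about the two lifts send $h$ to $h+(\tilde\delta\cdot h)(\tilde\delta-\iota\tilde\delta)=T_\delta(h)$. Property (H2) follows from \eqref{eq:pairing}, and the first part of (H3) was shown above. Finally, if $\delta$ is non-separating, the preimage of $M\setminus\delta$ is connected because the cover is branched. So some closed curve in $\tilde M$ crosses $\tilde\delta$ once and misses $\iota\tilde\delta$. By \eqref{eq:pairing} its image pairs to $\pm1$ with $\delta$, which is therefore primitive.

\subsection{A generation criterion}
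For a subgroup $\Gamma\leq\Sp(H)$, put
\[
D=\{v\in H : T_v\in\Gamma\}.
\]
This set is invariant under $\Gamma$ and under $v\mapsto-v$. All congruences below are modulo $2H$.

\begin{lem}\label{lem:criterion}
Let $a,c\in D$ satisfy $\ip ac=1$. Assume that
\begin{enumerate}
\item[(i)] the vectors $d\in D$ with $\ip ad=1$ span $H$;
\item[(ii)] there are primitive $d,d'\in D$ such that $\ip cd$ is even and $d+d'\equiv c$.
\end{enumerate}
Then $\Gamma=\Sp(H)$.
\end{lem}

\begin{proof}
Write $H=U\oplus V$, where $U=\Z a+\Z c$ and $V=U^\perp$. The maps $T_a$ and $T_c$ generate $\SL(U)$, acting trivially on $V$. Let $S=\{v\in V: c+v\in D\}$. For primitive $u\in U$ and for $v\in V$, we have $u+v\in D$ if and only if $v\in S$. By (i), $S$ spans $V$.

For $v\in c^\perp$, consider the Eichler transformation $E_v(h)=h+\ip vh c+\ip ch v$. Direct computation gives
\[
T_{v\pm c}=T_vE_v^{\pm1}T_c,\qquad E_vE_z=E_{v+z}T_c^{\ip vz},\qquad E_c=T_c^2,
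\]
and the three factors in the first formula commute. Also $fE_vf^{-1}=E_{f(v)}$ if $f\in\Sp(H)$ fixes $c$. So $L=\{v\in V:E_v\in\Gamma\}$ is a subgroup of $V$. It has three properties.
\begin{enumerate}
\item[(L1)] $2V\subseteq L$. Indeed, $E_{2s}=T_{s+c}T_{s-c}^{-1}\in\Gamma$ for $s\in S$.
\item[(L2)] $S+L=S$. Indeed, $E_l(a+s)=(a+\ip ls c)+(s-l)$.
\item[(L3)] If $s\in S$ pairs oddly with some $l\in L$, then $s\in L$. Indeed, conjugating $E_l$ by $T_{s+c}$ shows that $l+\ip sl s\in L$, and (L1) applies.
\end{enumerate}

We claim that $L\neq 2V$. Let $u+v$ be a primitive vector with $u\in U$ and $v\in V\setminus2V$. We simplify it using $\SL(U)$ and the maps $E_{2z}$ with $z\in V$. These preserve $v$ modulo two, and also whether $u\equiv0$. Write $v=nv_0$ with $v_0$ primitive and $n$ odd, and choose $z\in V$ with $\ip{v_0}z=1$. First move $u$ to a multiple $ma$ and apply $E_{2z}$. The $V$-component becomes $v_1=nv_0-2mz$, which is primitive because $\gcd(n,2m)=1$. Then move the $U$-component to a multiple of $c$. Now $E_{2z'}$ simply adds $2\ip{z'}{v_1}c$, which can be any even multiple of $c$. So $\Gamma$ takes $u+v$ to $v_1$ if $u\equiv0$, and to $c+v_1$ otherwise.

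In (ii), the $U$-components of $d$ and $d'$ are congruent to $0$ and $c$, in some order. Their $V$-components are congruent, and are not in $2V$ because both vectors are primitive. Simplifying both vectors, we obtain $l\in D\cap V$ and $l'\in S$ with $l\equiv l'\not\equiv0$. By (L1) and (L2), $l\in S$. Hence $E_l=T_l^{-1}T_{l+c}T_c^{-1}\in\Gamma$, which proves the claim.

Since $S$ spans the unimodular lattice $V$, some $s_0\in S$ pairs oddly with $l$. Then $s_0\in L$ by (L3). For any $s\in S$, both $s$ and $s+s_0$ lie in $S$ by (L2), and one of them pairs oddly with $l$. So $s\in L$. Therefore $L=V$, and $S=V$ by (L2). The formula $T_v=T_{v+c}E_v^{-1}T_c^{-1}$ now shows that $D$ contains $V$, as well as $a$ and $c+V$.

Extend $a_1=a$, $b_1=c$ to a symplectic basis $(a_i,b_i)$. Then $D$ contains all the vectors $a_i$, $b_i$ and $b_i-b_{i+1}$. The transvections along them are the images of the Lickorish twists, and they generate $\Sp(H)$ \cite[Chapters 4 and 6]{FM}.
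\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Take $\pi$, $M$ and $c$ from Lemma \ref{lem:cylinder}, and let $\Gamma=\RV^\pm(\pi)$. By Corollary \ref{cor:transverse} and (H1), the set $D$ contains $c$ and every transverse curve. This is all that we need from the induction.

From now on we draw the cylinder horizontally and call its boundary circles the \emph{upper} and \emph{lower rims}. Its complement is a graph $G$ whose vertices are the singularities and whose edges are saddle connections. Read from left to right, each rim is a cyclic word in the edges. A \emph{through edge} occurs once on each rim and is glued by a translation. A \emph{fold} occurs twice on one rim and is glued by a half-turn. The two arcs of the rim between the occurrences of a fold are its \emph{gaps}. Consecutive edges on a rim meet at a \emph{corner} of angle $\pi$. A singularity of order $k$ has $k+2$ corners and valence $k+2$. In particular, \emph{no vertex of $G$ has valence two}.

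Since $c$ is non-separating, there is a through edge, and $G$ is connected. Since the holonomy is non-trivial, there is a fold. The rims have equal length, so each of them has a fold.

For each through edge $\alpha$, a segment joining its two midpoints gives a transverse curve $a_\alpha$ that crosses $c$ once. Let $a$ be one of these curves, with the sign chosen so that $\ip ac=1$. If $g=1$, then $T_a$ and $T_c$ generate $\Sp(H)$ and we are done. We assume that $g\geq2$.

\subsection{Spanning the homology}

\begin{lem}\label{lem:span}
Condition \textup{(i)} of Lemma \ref{lem:criterion} holds.
\end{lem}

\begin{proof}
Let $\Lambda$ be the span of the vectors $d\in D$ with $\ip ad=1$. It contains $c$. It contains each $a_\alpha$, because twisting about $c$ puts all the vectors $a_\alpha+kc$ in $D$, and one of them pairs to $1$ with $a$.

Cut the cylinder along $a$ to get a parallelogram. Each fold $A$ now has a left occurrence $A_l$ and a right occurrence $A_r$. For an upper fold $A$ and a lower fold $B$, we define two transverse curves by joining midpoints. The curve $y_{AB}$ joins $A_l$ to $B_l$ and $A_r$ to $B_r$ inside the parallelogram. The curve $x_{AB}$ joins $A_l$ to $B_r$ inside the parallelogram, and $A_r$ to $B_l$ by leaving through its right side. The second curve crosses $a$ once, so $x_{AB}\in\Lambda$. Let $y$ be one of the curves $y_{AB}$.

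We claim that $H=\Lambda+\Z y$. The surface $\tilde M$ consists of two cylinders, so its dual graph has two vertices. Each through edge gives a loop at each vertex, and the lifts of the $a_\alpha$ run along these loops. Each occurrence of a fold on the first cylinder gives an edge from the first vertex to the second. Up to sign, the lifts of the $x_{AB}$ run along the cycles $A_l-B_r$ and $A_r-B_l$, and a lift of $y$ runs along one cycle $A_l-B_l$. All these cycles together generate the homology of the dual graph. So these lifts and the two cores generate the homology of $\tilde M$ punctured over $\Sigma$, and hence $H_1(\tilde M;\Z)$. Applying $p^\pm$ proves the claim.

Write $\ip yH=m\Z$. Then $y\in mH$ by unimodularity, and the claim gives $\lambda\in\Lambda$ with $\ip y\lambda=m$. Since $y$ is disjoint from $a$, the map $T_y\in\Gamma$ fixes $a$ and so preserves $\Lambda$. Thus $my=T_y(\lambda)-\lambda\in\Lambda$. It follows that $mH\subseteq\Lambda$. Hence $y\in\Lambda$ and $\Lambda=H$.
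\end{proof}

\subsection{Three pairs of curves}
If $\Gamma=\Sp(H)$, all the assertions of the theorem hold. \emph{For the rest of the proof we assume that $\Gamma\neq\Sp(H)$.} Then condition (ii) of Lemma \ref{lem:criterion} fails, and we translate this into a statement about $G$.

A set of edges is a \emph{cut} if every cycle of $G$ contains an even number of them. Equivalently, the vertices can be coloured black and white so that these are exactly the edges whose ends have different colours. The symmetric difference of two cuts is a cut. We say that a rim \emph{contains} a cyclic word if this word is obtained from it by erasing letters.

\begin{lem}\label{lem:cuts}
\leavevmode
\begin{enumerate}
\item[(a)] Any two distinct folds form a cut.
\item[(b)] Two through edges $\alpha,\beta$ form a cut if the rims contain $AA\alpha\beta$ and $BB\alpha\beta$, respectively, for some folds $A,B$.
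\item[(c)] They also form a cut if the rims contain $AAA'A'\alpha\beta$ and $BB\beta\alpha$, respectively, for some folds $A,A',B$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), take an upper fold $A$ and a lower fold $B$. In each of the three cases, mark one interior point on every edge named, except that in (c) we mark two points $B_1,B_2$ on $B$. This gives $n=2$, $4$ or $6$ points on each rim. Number them $p_1,\dots,p_n$ and $q_1,\dots,q_n$ in the order shown below, and extend the numbering to the universal cover of the cylinder. For $t\in\Z$, the segments from $p_i$ to $q_{i+t}$ are disjoint and form a multicurve $\delta_t$. In each case $\delta_t$ is connected for two consecutive values of $t$. The table lists the indices $i$ in the order in which the curve visits the segments.
\[
\begin{array}{c|c|c|c|c|c}
 & p_1,\dots,p_n & q_1,\dots,q_n & t & \delta_t & \delta_{t+1}\\ \hline
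\text{(a)} & AA & BB & 0 & 1\,2 & 1\,2\\
\text{(b)} & AA\alpha\beta & BB\alpha\beta & 1 & 1\,4\,3\,2 & 1\,3\,4\,2\\
\text{(c)} & AAA'A'\alpha\beta & B_1B_2B_2B_1\beta\alpha & 2 & 1\,6\,3\,4\,5\,2 & 1\,4\,3\,5\,6\,2
\end{array}
\]
So $\delta_t,\delta_{t+1}\in D$. The triangles $p_iq_{i+t}q_{i+t+1}$ show that $\delta_t+\delta_{t+1}\equiv c$. Also, $\ip c{\delta_t}$ is even because $n$ is even. Since (ii) fails, (H3) shows that one of the two curves is zero in $H_1(M;\F)$. This curve crosses every cycle of $G$ an even number of times, so the edges that it crosses an odd number of times form a cut. These cuts are
\[
\{A,B\},\qquad\{A,B,\alpha,\beta\},\qquad\{A,A',\alpha,\beta\}.
\]
Taking symmetric differences gives (a), and then (b) and (c).
\end{proof}

\begin{lem}\label{lem:onefold}
Each rim has exactly one fold.
\end{lem}

\begin{proof}
By symmetry, suppose that the upper rim has at least two folds. Collapse the image of the lower rim in $G$ to a vertex $*$. We obtain a connected graph $G'$ whose edges are the upper folds, and in which no vertex other than $*$ has valence two. Any two upper folds form a cut of $G$. Its colouring is constant on the lower rim, so they also form a cut of $G'$. Hence any non-empty cycle of $G'$ contains all its edges, and $G'$ is a circle or a tree. The condition on valences excludes a circle, and also a path with an end at $*$. So $G'$ is a tree with at least two leaves other than $*$.

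Let $A$ and $A'$ be the edges at two such leaves. Each leaf has a single corner, so the two occurrences of $A$ are adjacent on the rim, and so are those of $A'$. Moreover $\{A\}$ is a cut of $G$. By Lemma \ref{lem:cuts}(a), every fold is then a cut on its own. Let $B$ be a lower fold. The colouring of the cut $\{B\}$ is constant on the upper rim and gives different colours to the two gaps of $B$. So all through edges lie in the same gap of $B$.

Take any two through edges, named so that the lower rim contains $BB\beta\alpha$. If the upper rim contains $AA\beta\alpha$ or $A'A'\beta\alpha$, then Lemma \ref{lem:cuts}(b) applies. Otherwise it contains $AAA'A'\alpha\beta$, up to exchanging $A$ and $A'$, and Lemma \ref{lem:cuts}(c) applies. Either way $\{\alpha,\beta\}$ is a cut.

Thus a cycle of $G$ contains no fold, and contains either all the through edges or none. So $\dim H_1(G;\F)\leq1$. This gives $2-2g=\chi(G)\geq0$, contrary to $g\geq2$.
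\end{proof}

\begin{lem}\label{lem:symmetric}
The rims read $A\,\wu\,A\,\wv$ and $B\,\bar\wu\,B\,\bar\wv$, where $\wu$ and $\wv$ are possibly empty words in the through edges and the bar denotes reversal.
\end{lem}

\begin{proof}
Let $A$ and $B$ be the two folds. The colouring of the cut $\{A,B\}$ gives each of them one black gap and one white gap. The two occurrences of a through edge have the same colour. So the rims read $A\,\wu\,A\,\wv$ and $B\,\wu'B\,\wv'$, where $\wu'$ and $\wv'$ are rearrangements of $\wu$ and $\wv$.

Suppose that $\wu'\neq\bar\wu$. Then some consecutive letters $\alpha\beta$ of $\wu$ occur in the same order in $\wu'$. By Lemma \ref{lem:cuts}(b), they form a cut. Colour it so that the corner between $\alpha$ and $\beta$ is the only black corner of the upper rim. The black corners of the lower rim are then those between $\alpha$ and $\beta$ in $\wu'$. An edge between them would be a through edge with two black ends, but the upper rim has no such edge. So there are only two black corners, both at the right end of $\alpha$. This vertex has valence two, a contradiction. Hence $\wu'=\bar\wu$, and likewise $\wv'=\bar\wv$.
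\end{proof}

\subsection{Hyperelliptic components}
The gluing in Lemma \ref{lem:symmetric} is one of Lanneau's hyperelliptic gluings (see \cite[Proposition 11]{Z}). We identify the component directly. Let $r$ and $s$ be the numbers of letters of $\wu$ and $\wv$. The rims have equal length, so $A$ and $B$ do too. Hence a half-turn of the cylinder exchanges $A$ with $B$ and exchanges the two occurrences of each through edge. It induces an involution of $M$. Outside $\Sigma$, its fixed points are the $r+s$ midpoints of the through edges and two points of $c$.

Let $p_0,\dots,p_r$ now denote the corners along $\wu$, and $q_0,\dots,q_r$ their images under the half-turn. The through edges identify $p_{i-1}$ with $q_i$ and $p_i$ with $q_{i-1}$. The folds identify $p_0$ with $p_r$ and $q_0$ with $q_r$. So these corners form one singularity of order $2r$ if $r$ is odd, and two singularities of order $r-1$, exchanged by the involution, if $r$ is even. The same holds for $\wv$. Thus $M$ is a double cover of a surface in $\Q(r-1,s-1,-1^{r+s+2})$, which is a sphere because the orders add up to $-4$. The cover is branched over the $r+s+2$ poles listed last, and over the first or second point when $r$ or $s$, respectively, is odd. These covers are, by definition, the elements of the hyperelliptic components \cite{L04}.

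Some singularity has odd order, so we may assume that $s=2k$ is even. Putting $N=r+s+1$, there are two cases:
\[
\begin{array}{lll}
r=2j+1, & \CC=\Q(4j+2,2k-1,2k-1)^\hyp, & N=2g;\\[2pt]
r=2j, & \CC=\Q(2j-1,2j-1,2k-1,2k-1)^\hyp, & N=2g+1.
\end{array}
\]
This proves the third item of Theorem \ref{thm:main}.

For the first two items we recall the groups named there. Give $\Z^N$ the alternating form $\Omega$ with $\Omega(e_i,e_{i'})=1$ for $i<i'$. It is unimodular on the span of $e_1,\dots,e_{2g}$. The transvections $T_{e_1},\dots,T_{e_N}$, acting on $\Z^N/\ker\Omega$, generate the Rauzy--Veech group of $\HH(2g-2)^\hyp$ if $N=2g$, and that of $\HH(g-1,g-1)^\hyp$ if $N=2g+1$ \cite[Section 2.2]{AMY}. In particular, the second group contains the first. Both have finite index in $\Sp(2g,\Z)$ \cite[Theorem 1.1]{AMY}.

Our through edges occur in opposite cyclic orders on the two rims. Cut the cylinder into a parallelogram in which they occur in opposite linear orders, and redraw the curves $a_\alpha$ inside it, oriented upwards. Any two of them cross once, with a sign determined by their order, and all of them cross $c$ with the same sign. These $N$ curves avoid the folds, so they lift to a single sheet of the double cover. By \eqref{eq:pairing}, their pairings in $H$ are their intersection numbers in $M$. After orienting $c$ and ordering the curves suitably, their Gram matrix is therefore $\Omega$. The first $2g$ of them form a basis of $H$, by unimodularity. So they define a symplectic isomorphism $\Z^N/\ker\Omega\to H$ that sends every $e_i$ into $D$. Hence $\Gamma$ contains the required hyperelliptic group and has finite index. This completes the proof of Theorem \ref{thm:main}. \qed

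\section{Simplicity of the Lyapunov spectra}\label{sec:simple}

A subgroup of finite index in $\Sp(2g,\Z)$ is Zariski dense. Density of a Rauzy--Veech group gives the pinching and twisting properties by Benoist's work \cite{B}, and the criterion of Avila and Viana \cite{AV} then gives simplicity of the corresponding spectrum. This deduction is carried out in \cite[Section 6]{G17} and \cite{BDGGS}, and we use it unchanged. Applied to Theorem \ref{thm:main}, it yields Corollary \ref{cor:simple}.

\end{document}
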